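\documentclass{iopart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Exact sampling by detaching nodes]
{A short proof of exact sampling for graphs with a given joint-degree matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Null models of correlated networks often fix the joint-degree matrix, which
counts the edges joining nodes of each pair of degrees. Bassler, Del~Genio,
Erd\H{o}s, Mikl\'os and Toroczkai showed that the realizations of such a matrix
can be sampled independently, in polynomial time and without backtracking, so
that every realization can occur and every sample has a computable weight. Their
proof combines three results on degree spectra with the graphicality tests and
samplers for undirected and directed degree sequences. We give a self-contained
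proof that needs only one averaging inequality. Nodes are detached from their
degree classes one at a time, and the choices available at each step are the
integer points of a box that have a prescribed sum. The resulting algorithm
returns a graph on $N$ nodes, together with its exact probability, in
${\cal O}(N^2)$ operations, where the earlier worst-case bound was cubic. The
three results on degree spectra follow from the same inequality.
\end{abstract}
\maketitle

\section{Introduction}

To decide whether a feature of a network is significant, one compares the
network with random graphs that share some of its basic statistics. The most
common choice is to fix the degrees of the nodes. Such graphs can be generated
by rewiring a given one, or by direct construction. Direct methods produce
independent samples, and their bias can be corrected by
weights~\cite{Del10,Bli11,Kim12}. Their difficulty is that a careless choice may
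leave a partial graph that cannot be completed. To avoid this, they rely on
criteria such as those of Erd\H{o}s and Gallai~\cite{Erd60} and
Fulkerson~\cite{Ful60}, and on star-constrained graphicality
theorems~\cite{Kim09,Erd10}. A recent method of this kind rests on the
Gale--Ryser theorem~\cite{Sun26}.

Degrees alone do not record which kinds of nodes are linked to each
other~\cite{New02}. This information is carried by the \emph{joint-degree
matrix} (JDM), which gives the number of edges between any two degree classes.
The matrices that can occur have a simple
characterization~\cite{Pat76,Sta12,Cza15,Ama15}. Its short proofs place the
right number of edges between the classes, and then move edges until the degrees
are correct~\cite{Cza15,Ama15}. The construction in~\cite{Gjo15} also moves
edges. These procedures do not supply the probability of their output, and
Czabarka \etal asked for a direct construction with weights~\cite{Cza15}. For
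Markov chains, rapid mixing has been proved for balanced
realizations~\cite{Erd15} and for two degree classes~\cite{Ama18}.

The question of Czabarka \etal was answered by Bassler \etal~\cite{Bas15}. Their
main result is that, for any graphical JDM, one can build a random realization
without backtracking, in such a way that no realization is excluded and the
sampling weights are computable. Their algorithm has two stages. The first
chooses the degree spectra of the nodes, at a cost of ${\cal O}(N^3)$ in the
worst case for $N$ nodes. It is justified by a balancing theorem, an interval
property and a decomposition theorem, and it repeatedly calls the
Erd\H{o}s--Gallai and Fulkerson tests. The second stage realizes the spectra, at
a cost of ${\cal O}(NM)$ for $M$ edges. It calls the samplers
of~\cite{Del10,Kim12}, and so depends on both star-constrained theorems. We know
of no later simplification of this proof.

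Here we prove the result without any of these ingredients, and with a total cost
of ${\cal O}(N^2)$. When we process a node, we decide how many neighbors it has
among the unprocessed nodes of each class, but not which ones. The unprocessed
nodes of a class therefore remain interchangeable, and the remaining problem has
the same form as the original one. The whole proof consists of
Lemma~\ref{lem} and Theorem~\ref{main}. Subsection~\ref{spectra}, which the
sampler does not use, derives the three structural results of~\cite{Bas15} from
the same lemma.

Splitting nodes off a merged node, by rounding their proportional share of the
edges, is not our idea. It is the method of amalgamation and detachment,
developed for factorization problems by Baranyai~\cite{Bar75},
Hilton~\cite{Hil84} and Nash-Williams~\cite{Nas87}, and surveyed
in~\cite{Bah17}. There, one good detachment is usually found through a flow or
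edge-coloring theorem. Our observation is that for a JDM no such theorem is
needed, and that \emph{all} valid detachments can be written down and sampled.

\section{Mathematical foundations}

\subsection{Graphicality of JDMs}

All graphs are simple and have labeled nodes. Let $J$ be a non-zero symmetric
$\Delta\times\Delta$ matrix of non-negative integers, and put
\begin{equation}\label{size}
 n_\alpha=\frac{1}{\alpha}\Bigl(J_{\alpha\alpha}
 +\sum_{\beta=1}^{\Delta}J_{\alpha\beta}\Bigr)\:.
\end{equation}
We may assume that $n_\Delta>0$. When the $n_\alpha$ are integers, fix disjoint
sets $V_\alpha$ of $n_\alpha$ nodes, called the \emph{degree classes}, and let
$N=\sum_\alpha n_\alpha$. A \emph{realization} of $J$ is a graph on these nodes
in which every node of $V_\alpha$ has degree $\alpha$, and exactly
$J_{\alpha\beta}$ edges join $V_\alpha$ to $V_\beta$. Throughout, the edges
joining a set to itself are the edges inside it, each counted once. The matrix
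is \emph{graphical} if it has a realization.

\begin{theorem}[\cite{Pat76,Sta12,Cza15,Ama15}]\label{graphical}
The matrix $J$ is graphical if and only if all the $n_\alpha$ are integers,
$J_{\alpha\alpha}\leqslant{n_\alpha\choose 2}$ for all $\alpha$, and
$J_{\alpha\beta}\leqslant n_\alpha n_\beta$ for all $\alpha\neq\beta$.
\end{theorem}

The conditions are necessary because a pair of nodes carries at most one edge.
We do not assume their sufficiency, which will follow from Theorem~\ref{main}.

\subsection{Detaching a node}\label{detach}

We need the same kind of data for partitions finer than the degree classes.
Partition a finite set of nodes into non-empty \emph{cells}. The number of node
pairs joining the cells $X$ and $Y$ is $c_{XY}=|X||Y|$ if $X\neq Y$, and
$c_{XX}={|X|\choose 2}$ otherwise. A \emph{table} on this partition is a
symmetric array $T$ of integers with
\[
 0\leqslant T_{XY}\leqslant c_{XY}\qquad\mbox{for all cells $X$ and $Y$.}
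\]
A graph \emph{fits} $T$ if it has $T_{XY}$ edges joining $X$ to $Y$, for all $X$
and $Y$. In any such graph, the nodes of $X$ have \emph{mean degree}
\[
 \mu(X)=\frac{1}{|X|}\Bigl(T_{XX}+\sum_Y T_{XY}\Bigr)\:.
\]
A graph fits exactly one table on each partition. At one extreme, a matrix
satisfying the conditions of Theorem~\ref{graphical} is a table on the non-empty
degree classes, with $\mu(V_\alpha)=\alpha$. At the other, a table whose cells
are all single nodes is the adjacency matrix of a graph.

To pass from the first extreme to the second, take a cell $X$ with
$|X|\geqslant 2$ and a node $v\in X$, and split $X$ into $\{v\}$ and
$X'=X\setminus\{v\}$. For every old cell $Y$, including $X$, choose an integer
$s_Y$, meant to be the number of neighbors of $v$ in $Y$. Define a symmetric
array $T'$ by
\begin{eqnarray*}
 T'_{vY}=s_Y\:,\qquad & T'_{X'Y}=T_{XY}-s_Y\qquad(Y\neq X)\:,\\
 T'_{vX'}=s_X\:,\qquad & T'_{X'X'}=T_{XX}-s_X\:,\qquad T'_{vv}=0\:,
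\end{eqnarray*}
keeping the entries that do not involve $X$. By construction:
\begin{quote}
$(*)$ A graph fits $T'$ if and only if it fits $T$ and $v$ has $s_Y$ neighbors
in each old cell $Y$.
\end{quote}
Of the $c_{XY}$ pairs joining $X$ to $Y$, exactly $a_Y=|Y\setminus\{v\}|$
contain $v$. Hence, $T'$ is a table if and only if, for every $Y$,
\begin{equation}\label{room}
 0\leqslant s_Y\leqslant a_Y\qquad\mbox{and}\qquad
 0\leqslant T_{XY}-s_Y\leqslant c_{XY}-a_Y\:.
\end{equation}
Equivalently, $l_Y\leqslant s_Y\leqslant u_Y$, with the integer bounds
\begin{equation}\label{bounds}
 l_Y=\max\{0,\,T_{XY}-c_{XY}+a_Y\}\:,\qquad u_Y=\min\{a_Y,\,T_{XY}\}\:.
\end{equation}
In this case we say that $v$ has been \emph{detached with degree}
$d=\sum_Y s_Y$. The cell $\{v\}$ then has mean degree $d$, the cell $X'$ has
mean degree
\begin{equation}\label{mean}
 \frac{|X|\,\mu(X)-d}{|X|-1}\:,
\end{equation}
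and the other cells keep their mean degrees.

\begin{lemma}\label{lem}
We have $l_Y\leqslant u_Y$ for every $Y$, and
\[
 \sum_Y l_Y\leqslant\mu(X)\leqslant\sum_Y u_Y\:.
\]
The degrees with which $v$ can be detached are exactly the integers from
$\sum_Y l_Y$ to $\sum_Y u_Y$.
\end{lemma}
\begin{proof}
Let $\rho_Y=T_{XY}/c_{XY}\in[0,1]$. The real numbers $s_Y=\rho_Ya_Y$
satisfy~(\ref{room}), since $T_{XY}-s_Y=\rho_Y(c_{XY}-a_Y)$. Thus they lie
between $l_Y$ and $u_Y$. Their sum is $\mu(X)$, because $a_Y/c_{XY}$ equals
$1/|X|$ for $Y\neq X$ and $2/|X|$ for $Y=X$. For the last claim, raise the
$s_Y$ from $l_Y$ to $u_Y$ one unit at a time.
\end{proof}

This lemma is all that Section~\ref{algorithm} requires.

\subsection{Balanced realizations and degree spectra}\label{spectra}

Before turning to the algorithm, we recover the structural results
of~\cite{Bas15}. Each of them comes from applying the following corollary to a
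suitable partition. The corollary itself is known: it is a special case of the
detachment theorem of Bahmanian and Rodger~\cite[Theorem~1.1]{Bah17}, and for
integer mean degrees it appears in~\cite{Ama15}.

\begin{corollary}\label{balanced}
Every table is fitted by a graph in which each node of each cell $X$ has degree
$\lfloor\mu(X)\rfloor$ or $\lceil\mu(X)\rceil$.
\end{corollary}
\begin{proof}
Use downward induction on the number of cells. The claim is clear if all cells
are single nodes. Otherwise, take a cell $X$ of size $n\geqslant2$, and write
$n\mu(X)=nq+t$ with integers $q$ and $0\leqslant t<n$. By Lemma~\ref{lem}, a
node of $X$ can be detached with degree $q=\lfloor\mu(X)\rfloor$. The rest of
$X$ has mean degree $q+t/(n-1)$, which lies between $\lfloor\mu(X)\rfloor$ and
$\lceil\mu(X)\rceil$. Apply the induction hypothesis to the new table, and
then~$(*)$.
\end{proof}

A \emph{degree spectrum} for a node of $V_\alpha$ is a list of non-negative
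integers with sum $\alpha$, prescribing its number of neighbors in each degree
class. The decomposition theorem states that fixed spectra can be checked on
each pair of classes separately.

\begin{theorem}[{\cite[Theorem~3]{Bas15}}]\label{decomposition}
Fix the spectra of the nodes in a set ${\cal S}$. Then $J$ has a realization
with these spectra if and only if, for all $\alpha\leqslant\beta$, some graph
$G_{\alpha\beta}$ consisting of $J_{\alpha\beta}$ edges joining $V_\alpha$ to
$V_\beta$ agrees with the corresponding entries of the spectra.
\end{theorem}
\begin{proof}
A realization contains such graphs. Conversely, let $T$ be the table of the
union of the $G_{\alpha\beta}$, taking as cells the single nodes of ${\cal S}$
and the non-empty sets $V_\alpha\setminus{\cal S}$. The entries of $J$ and of
the fixed spectra are sums of entries of $T$, so every graph fitting $T$ agrees
with them. In the union, $V_\alpha$ has mean degree $\alpha$ by~(\ref{size}),
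and each of its nodes in ${\cal S}$ has degree $\alpha$. Hence, every cell
inside $V_\alpha$ has mean degree $\alpha$, and Corollary~\ref{balanced} gives
the realization.
\end{proof}

The other two results concern partial degree sequences. Let $A$, $B$, $H$ and
$K$ be disjoint sets of nodes. Let ${\cal F}$ be the family of bipartite graphs
with sides $A\cup B$ and $H\cup K$ that have a prescribed number of edges, and
prescribed degrees on $A\cup H$.

\begin{corollary}[{\cite[Theorem~2 and Corollary~1]{Bas15}}]\label{partial}
If ${\cal F}$ is not empty, it contains a graph in which the degrees within $B$
differ by at most one, and so do those within $K$. Moreover, the degrees that a
node $v\in B\cup K$ takes in ${\cal F}$ form an interval of integers.
\end{corollary}
\begin{proof}
For $G\in{\cal F}$, let $T$ be its table on the cells $B$, $K$ and the single
nodes of $A\cup H$, omitting empty cells. Every graph fitting $T$ belongs to
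${\cal F}$, so Corollary~\ref{balanced} proves the first claim.

For the second, say that $v\in B$. The mean degree $\mu(B)$ does not depend on
$G$, which settles the case $|B|=1$. Otherwise, Lemma~\ref{lem} applied to $T$
gives an interval containing both $\lfloor\mu(B)\rfloor$ and the degree of $v$
in $G$. All its values occur in ${\cal F}$, since each detached table is fitted
by some graph. As $G$ varies these intervals share a point, so their union is an
interval.
\end{proof}

With $H$ and $K$ omitted, the same proof applies to arbitrary graphs on
$A\cup B$, which is the case needed for $G_{\alpha\alpha}$.

\section{The algorithm}\label{algorithm}

\subsection{Description}

Fix an order of the nodes. Start with the table $T=J$ on the non-empty degree
classes, and with the weight $w=1$. For each node $v$ in turn, unless it is
already alone in its cell $X$, do the following.
\begin{enumerate}
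 \item List the cells as $Y_1,\dots,Y_m$, in the order of their first nodes, and
 compute their bounds $l_j$ and $u_j$ from~(\ref{bounds}).
 \item Set $k=\alpha$, where $v\in V_\alpha$.
 \item For $j=1,\dots,m$, put
 \[
  r=\max\Bigl\{l_j,\,k-\sum_{i>j}u_i\Bigr\}\:,\qquad
  R=\min\Bigl\{u_j,\,k-\sum_{i>j}l_i\Bigr\}\:.
 \]
 Draw $s_j$ uniformly from $\{r,\dots,R\}$, subtract $s_j$ from $k$, and multiply
 $w$ by $R-r+1$.
 \item Detach $v$ using $s_1,\dots,s_m$, and replace $T$ by $T'$.
\end{enumerate}
At the end, return $w$ and the graph with adjacency matrix $T$.

Step~(iii) is the rule that~\cite{Bas15} uses to draw bounded integers with a
given sum. There the bounds are found by repeated graphicality tests, whereas
here they are given by a formula. In the cost below, an operation is an
arithmetic operation, memory access or uniform draw on integers of
${\cal O}(\log N)$ bits, and $w$ is kept as the list of its factors.

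\begin{theorem}[Exact sampling]\label{main}
Let $J$ satisfy the conditions of Theorem~\ref{graphical}, as every graphical
JDM does. Then:
\begin{enumerate}
 \item[(a)] Every run of the algorithm returns a realization of $J$, with no
 rejection or backtracking.
 \item[(b)] Every realization $G$ is returned by exactly one sequence of draws.
 Its probability is $1/w(G)$, where $w(G)$ is the weight returned with it.
 \item[(c)] Every run takes ${\cal O}(N^2)$ operations.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We claim that $T$ is always a table in which every cell inside $V_\alpha$
has mean degree $\alpha$. This holds at the start. If it holds when
$v\in V_\alpha$ is processed, then by Lemma~\ref{lem} the system
\begin{equation}\label{system}
 l_j\leqslant s_j\leqslant u_j\quad(1\leqslant j\leqslant m)\:,\qquad
 s_1+\dots+s_m=\alpha
\end{equation}
has an integer solution. Within their bounds, the entries after $s_j$ can add up
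to any integer from $\sum_{i>j}l_i$ to $\sum_{i>j}u_i$. So $r,\dots,R$ are
exactly the values of $s_j$ with which the entries already drawn extend to a
solution. Thus step~(iii) never meets an empty range, and its possible outcomes
are exactly the integer solutions of~(\ref{system}). Each of them detaches $v$
with degree $\alpha$, which preserves the claim by~(\ref{mean}). At the end, $T$
is the adjacency matrix of a graph with the correct degrees, and this graph fits
$J$ by~$(*)$.

(b) By $(*)$, a run returns $G$ if and only if $G$ fits all the tables of that
run. It fits the first one. If it fits the current one, the numbers of neighbors
of $v$ in $Y_1,\dots,Y_m$ in $G$ solve~(\ref{system}). They are therefore a
possible outcome of step~(iii), and by $(*)$ they are the only outcome for which
$G$ fits the next table. So exactly one run returns $G$. Its probability is the
product of $1/(R-r+1)$ over its draws, which is $1/w(G)$.

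(c) Fewer than $N$ nodes are detached, and there are never more than $N$ cells.
The sums in step~(iii) are found in one backward pass, and step~(iv) writes two
rows and two columns of $T$. Each node thus costs ${\cal O}(N)$ operations.
Reading $J$ costs ${\cal O}(N^2)$, since $\Delta<N$ by~(a).
\end{proof}

\subsection{Sampling weights}

Let $\Omega$ be the set of realizations of $J$, and let $Q$ be an observable.
By Theorem~\ref{main}(b), one run satisfies
\[
 {\mathbb E}[wQ]=\sum_{G\in\Omega}Q(G)\:,\qquad {\mathbb E}[w]=|\Omega|\:.
\]
This is Knuth's estimator for a sum over the leaves of a tree~\cite{Knu75}.
Separate runs give independent graphs $G_1,G_2,\dots$, so by the law of large
numbers
\[
 \frac{\sum_{i=1}^{Z}w(G_i)\,Q(G_i)}{\sum_{i=1}^{Z}w(G_i)}
 \longrightarrow\frac{1}{|\Omega|}\sum_{G\in\Omega}Q(G)
\]
almost surely as $Z\to\infty$. The weight depends only on the graph, and for any
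given realization it can be computed by replaying the run that produces it.

As in~\cite{Bas15}, the samples are not uniform, and we claim no bound on the
variance of the weights. The draws in step~(iii) may follow any distribution
that is positive on $\{r,\dots,R\}$, provided that $w$ is divided by the
probability of the value drawn instead. The proofs of (a) and (b) are unchanged.

\subsection{Computational complexity}

A realization has no isolated nodes, so $N\leqslant 2M$. Hence the cost of our
whole algorithm is within the bound ${\cal O}(NM)$ given in~\cite{Bas15} for the
second stage alone. A quadratic total cost was obtained there for scale-free
degree distributions. By Theorem~\ref{main}(c), it holds for every graphical
JDM, whatever its density and its number of degree classes.

\section{Conclusions}

A JDM and an adjacency matrix are tables of the same kind, on a coarse partition
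and on the finest one. Detaching nodes leads from the first to the second, and
the process cannot get stuck, because the proportional share of a node always
lies within the bounds~(\ref{bounds}). This one fact gives a sampler that
reaches every realization, with a known probability and in quadratic time. It
also gives the graphicality criterion for JDMs, and the balancing, interval and
decomposition results for degree spectra. No edge is moved in any of the proofs,
and no theorem about degree sequences is used. How to choose the draws so that
the weights have small variance is a question we have not addressed.

\appendix
\section{An explicit example}

We run the algorithm on the example of~\cite{Bas15}, with $J_{22}=2$,
$J_{23}=J_{32}=4$, $J_{33}=1$ and all other entries zero. The classes are
$V_2=\{1,2,3,4\}$ and $V_3=\{5,6\}$, and we order the nodes as $5,6,1,2,3,4$. One
possible run is shown below, where bars separate the cells. Nodes~6 and~4 are
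alone in their cells when their turn comes.

\begin{center}
\small
\begin{tabular}{@{}lllllll}
\br
$v$ & Cells $Y$ & $T_{XY}$ & $l_Y$ & $u_Y$ & $s_Y$ & Factor\\
\mr
5 & $56|1234$ & 1,4 & 1,0 & 1,4 & 1,2 & 1\\
1 & $5|6|1234$ & 2,2,2 & 0,0,0 & 1,1,2 & 1,0,1 & 4\\
2 & $5|6|1|234$ & 1,2,1,1 & 0,0,0,0 & 1,1,1,1 & 0,1,1,0 & 8\\
3 & $5|6|1|2|34$ & 1,1,0,0,1 & 0,0,0,0,1 & 1,1,0,0,1 & 1,0,0,0,1 & 2\\
\br
\end{tabular}
\end{center}

In the second row, node~1 is joined to node~5 and is promised one neighbor in
$\{2,3,4\}$. The next row identifies this neighbor as node~2. The output is the
cycle $5,1,2,6,4,3$ with a chord from~5 to~6. Its weight is
$1\cdot4\cdot8\cdot2=64$, so this labeled graph is produced with probability
exactly $1/64$.

\end{document}
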